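\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Criteria for $L^1$- and $L^p$-convergence of the Biggins martingale with complex parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find a necessary and sufficient condition for the $L^1$-convergence of the Biggins martingale with complex parameter. Nothing is assumed beyond supercriticality and the existence of the martingale. In the same generality we obtain criteria for the $L^p$-convergence for all $p\in(1,2)$, with the exception of at most one value of $p$. That value is settled under a condition of $x\log x$ type.
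\end{abstract}

\section{Introduction}

Let $\mathcal M$ be a point process on $\R$ with $J\in\N_0\cup\{\infty\}$ points. The \emph{branching random walk} (BRW) generated by $\mathcal M$ starts with one individual at the origin. The displacements of the children of each individual from their parent form an independent copy of $\mathcal M$. Individuals are labelled by words $u\in\mathbb V=\bigcup_{n\ge0}\N^n$, the children of $u$ being $u1,u2,\ldots$ We write $|u|$ for the generation of $u$ and $S(u)$ for its position. Sums and products over $u$ run over the individuals that are born, and $\mathcal F_n$ is the $\sigma$-field generated by the reproduction in generations $0,\ldots,n-1$. We assume that $\E J\in(1,\infty]$.

For $\lambda=\theta+{\rm i}\gamma$ put $m(\lambda):=\E\sum_{|u|=1}e^{-\lambda S(u)}$. If $m(\theta)<\infty$ and $m(\lambda)\ne0$, then
$$Z_n(\lambda):=\frac1{m(\lambda)^n}\sum_{|u|=n}e^{-\lambda S(u)},\qquad n\in\N_0,$$
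is a martingale of mean one, the \emph{Biggins martingale}. For real $\lambda$ its convergence in $L^1$ is characterized in \cite{Big77,Lyo97,AI09}, and its convergence in $L^p$, $p>1$, in \cite{Liu00}.

For complex $\lambda$, Biggins \cite{Big92} gave sufficient conditions for the $L^p$-convergence. Kolesko and Meiners \cite{KM17} treated the boundary of Biggins' region under moment assumptions, and gave sufficient conditions for divergence. Iksanov, Liang and Liu \cite{ILL} found a criterion for $p\ge2$. Their criteria for $p\in(1,2)$ require that $Z_1(\lambda)$ have either a finite variance or a tail of exact power order. When $\theta\ne0$ they also require that a related real martingale be uniformly integrable. They single out a criterion for the $L^1$-convergence as a major open problem.

We solve this problem in Theorem \ref{L1}. Theorem \ref{Lp} removes the extra hypotheses of \cite{ILL} for $p\in(1,2)$. Our results are incomplete in one respect. For a given BRW and a given $\lambda$ there may be one exponent $p$ at which we have an explicit answer only under a condition of $x\log x$ type; see Remark \ref{endpoint}.

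As in \cite{ILL}, we start from the square function. It is the minimal solution of an inhomogeneous smoothing equation. Necessary conditions and sufficient conditions for the finiteness of such solutions were given in \cite{AM12,BK14}. A related question, the boundedness of marked sums along rays, is studied in \cite{AHS,Zha26,SB26}. In \cite{SB26} a critical moment of the marks is shown to be necessary for boundedness under $x\log x$ or second moment assumptions on the offspring, but not in general. Our main step, Lemmas \ref{green} and \ref{finite}, gives the exact condition for finiteness of the square function without such assumptions. We rewrite the smoothing equation as a linear equation for a random walk, an idea that goes back to Durrett and Liggett \cite{DL83}. Here the walk is killed, and we estimate its Green function from both sides.

Section \ref{prelim} introduces the quantities that enter the criteria. Section \ref{results} states the results, and Section \ref{proofs} contains the proofs.

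\section{Preliminaries}\label{prelim}

Fix $\lambda$ and write $Z_n$ for $Z_n(\lambda)$. If $|m(\lambda)|=m(\theta)$, then $Z_n=Z_n(\theta)$ a.s.\ (see \cite[Section 2]{ILL}), and the real theory applies. If $Z_1=1$ a.s., the martingale is constant. We therefore assume throughout that
\begin{equation}\label{standing}
0<|m(\lambda)|<m(\theta)<\infty\qquad\text{and}\qquad \PP\{Z_1=1\}<1 .
\end{equation}
Put $Y_u:=e^{-\lambda S(u)}/m(\lambda)^{|u|}$ and $V(u):=-\log|Y_u|$. Write $V_i$, $i\le J$, for the values of $V$ in the first generation. Define
$$\rho(s):=\frac{m(s\theta)}{|m(\lambda)|^s}=\E\sum_ie^{-sV_i},\quad s\ge0,\qquad\qquad \alpha:=\inf\{s\ge0:\rho(s)\le1\},$$
with $\inf\emptyset=\infty$. The function $\rho$ is convex and lower semicontinuous, $\rho(0)>1$ and $1<\rho(1)<\infty$. Hence $\{\rho\le1\}$ is a closed, possibly empty, interval that contains neither $0$ nor $1$. If $1<\alpha<\infty$, then $\rho$ is continuous on $[1,\alpha]$ and $\rho(\alpha)=1$.

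If $\alpha<1$, then $Z_n\to0$ a.s. Indeed, the supermartingale $\sum_{|u|=n}|Y_u|^\alpha$ is a.s.\ bounded, and $\sup_{|u|=n}|Y_u|\to0$ a.s.\ by \cite[Theorem 3]{Big98}.

With every root $s>1$ of the equation $\rho(s)=1$ we associate the mean one variable $W:=Z_1(s\theta)=\sum_ie^{-sV_i}$ and a variable $\Delta$ with law
$$\PP\{\Delta\in B\}=\E\sum_ie^{-sV_i}\one_B(V_i).$$
Then $\E e^{(s-1)\Delta}=\rho(1)\in(1,\infty)$ and $\E\Delta=-\rho'(s-)\in[-\infty,\infty)$. If $s=\alpha$, then $\E\Delta\ge0$. Some of our statements involve the condition
\begin{equation}\tag{${\rm L}_s$}
\E W(\log^+W)^k<\infty,\qquad\text{where $k=2$ if $\rho'(s-)=0$, and $k=1$ otherwise.}
\end{equation}

Let $\alpha\in(1,2]$, and let $\Delta$ be associated with $s=\alpha$. Fix the Laplace transform $\varphi\not\equiv1$ of a probability law on $[0,\infty)$ that satisfies
\begin{equation}\label{FE}
\varphi(t)=\E\prod_i\varphi(te^{-\alpha V_i}),\qquad t\ge0.
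\end{equation}
Its existence is known when $J<\infty$ a.s., and Lemma \ref{exist} covers the general case. It is unique up to scaling \cite[Theorem 3.1]{ABM12}, although we do not use this. Put
$$f(x):=1-\varphi(e^{-\alpha x}),\qquad g(x):=e^{\alpha x}f(x),\qquad \Lambda(x):=\E\int_x^{x+\Delta}g(y)\dd y ,\qquad x\in\R.$$
The function $g$ is continuous and nondecreasing. It is the Seneta--Heyde norming function of \cite{BK97} on the logarithmic scale. We show in Lemma \ref{green} that $\Lambda$ is positive and nondecreasing, that $\Lambda(\log t)$ is slowly varying, and that $\Lambda(x)\sim g(x)\E\Delta$ when $\E\Delta>0$. Note that $\Lambda$ depends only on the law of the moduli $(|Y_u|)_{|u|=1}$.

\section{Main results}\label{results}

For $\alpha\in(1,2]$ and $t\ge1$ put
$$\Phi(t):=\frac{t^\alpha}{\Lambda(\log t)}\quad\text{if }\alpha<2,\qquad\qquad \Phi(t):=t^2\int_{\log t}^\infty\frac{\dd x}{\Lambda(x)}\in(0,\infty]\quad\text{if }\alpha=2 .$$

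\begin{thm}\label{L1}
Assume \eqref{standing}. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $(Z_n)$ converges in $L^1$;
\item[\rm(ii)] $\sup_n\E|Z_n|<\infty$;
\item[\rm(iii)] $\alpha\in(1,\infty]$ and the sequence $(Z_n)$ is tight;
\item[\rm(iv)] $\alpha\in(1,2]$ and $\E\Phi(1+|Z_1|)<\infty$.
\end{itemize}
If they hold, then $(Z_n)$ converges a.s.\ and in $L^p$ for every $p<\alpha$.
\end{thm}

Since $Z_n\to0$ a.s.\ when $\alpha<1$, the theorem also characterizes convergence a.s., in probability and in distribution.

For a root $p>1$ of $\rho(p)=1$, with $W=Z_1(p\theta)$, put $\Psi(0):=0$ and
$$\Gamma(t):=\inf_{r\ge0}\Big\{r+\frac1{\E(W-e^{-r}/t)^+}\Big\},\qquad \Psi(t):=t\,\Gamma(t),\qquad t>0 .$$

\begin{thm}\label{Lp}
Assume \eqref{standing} and let $p\in(1,2)$.
\begin{itemize}
\item[\rm(a)] If $\rho(p)>1$, then $(Z_n)$ converges in $L^p$ if, and only if, $p<\alpha\le2$ and $\E\Phi(1+|Z_1|)<\infty$.
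\item[\rm(b)] If $\rho(p)<1$, then $(Z_n)$ converges in $L^p$ if, and only if, $\E|Z_1|^p<\infty$.
\item[\rm(c)] If $\rho(p)=1$ and $\rho'(p-)<0$, then $(Z_n)$ converges in $L^p$ if, and only if,
\begin{equation}\label{lorentz}
\int_1^\infty t^{p-1}\,\Psi(\PP\{|Z_1|>t\})\dd t<\infty .
\end{equation}
\item[\rm(d)] If $\rho(p)=1$, $\rho'(p-)\ge0$ and $({\rm L}_p)$ holds, then $(Z_n)$ does not converge in $L^p$.
\end{itemize}
\end{thm}

Part (b) is contained in \cite[Proposition 3.6]{ILL} and is listed for completeness. In regular cases the function $\Lambda$ drops out.

\begin{prop}\label{bounded}
If $\alpha\in(1,2]$ and $({\rm L}_\alpha)$ holds, then $\Lambda$ is bounded.
\end{prop}

\begin{cor}\label{explicit}
Assume \eqref{standing}, and assume $({\rm L}_s)$ for each root $s\in(1,2]$ of $\rho(s)=1$. Let $p\in[1,2)$. Then $(Z_n)$ converges in $L^p$ if, and only if, one of the following holds:
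\begin{itemize}
\item[\rm(i)] $p<\alpha<2$ and $\E|Z_1|^\alpha<\infty$;
\item[\rm(ii)] $p=\alpha$, $\rho'(\alpha-)<0$ and $\E|Z_1|^\alpha\log^+|Z_1|<\infty$;
\item[\rm(iii)] $\rho(p)<1$ and $\E|Z_1|^p<\infty$.
\end{itemize}
\end{cor}

\begin{rem}
For $\alpha\in(1,2)$, Theorem 2.1 of \cite{KM17} gives convergence in $L^p$, $p<\alpha$, provided that $\E|Z_1|^\alpha(\log^+|Z_1|)^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. By Theorem \ref{L1} the condition $\E|Z_1|^\alpha<\infty$ always suffices, and under $({\rm L}_\alpha)$ it is necessary. For $J<\infty$, it is also shown in \cite{KM17} that convergence in probability forces finite moments of all orders below $\alpha$. This anticipates the implication (iii)$\Rightarrow$(ii).
\end{rem}

\begin{rem}
Let $\theta=0$ and $\alpha\in(1,2]$. Then $\Delta=\log|m(\lambda)|$, and $\Lambda(n\Delta)$ has the order of the classical Seneta--Heyde factor $\ell(m(0)^n)$. Suppose that $\alpha=2$ and $\E|Z_1|^2<\infty$, or that $\alpha<2$ and $\PP\{|Z_1|>t\}\asymp t^{-\alpha}$. Then our criterion for $p<\alpha$ reads $\sum_n1/\ell(m(0)^n)<\infty$. Theorem 3.1 in the arXiv version of \cite{ILL} has the series $\sum_n\ell(m(0)^n)^{-p/\alpha}$ in its place and needs this correction. (The weights $a_n$ chosen in its proof are not summable when $m(0)=|m(\lambda)|^\alpha$.)

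The two conditions do differ. Take $\lambda={\rm i}\pi$, and place $B+N$ children at $0$ and $N$ children at $1$. Here $B$ is uniform on $\{1,3\}$, $\E N=1$ and $\PP\{2N>x\}\sim4\kappa\log4/(x\log^2x)$ with $\kappa\in(1,2)$. Then $Z_1=B/2$, $m(\lambda)=2$, $m(0)=4$ and $\alpha=2$. Since
$$1-\E(1-t)^J=4t\Big(1-\frac{(\kappa+o(1))\log4}{\log(1/t)}\Big),\qquad t\to0+,$$
equation \eqref{FE} gives $g((n+1)\Delta)/g(n\Delta)=1+(\kappa+o(1))/n$. So $\ell(4^n)=n^{\kappa+o(1)}$. The martingale converges in $L^p$ for all $p<2$, although the second series diverges for $p<2/\kappa$.
\end{rem}

\begin{rem}\label{endpoint}
Theorem \ref{Lp} leaves out only the case in which $\rho(p)=1$, $\rho'(p-)\ge0$ and $({\rm L}_p)$ fails. Then $p$ is the right endpoint of $\{\rho\le1\}$. Lemma \ref{square} still gives a necessary and sufficient condition, namely the solvability of a functional inequality, but we have not turned it into an explicit one. The example at the end of Section \ref{proofs} shows that convergence can occur in this case, so $({\rm L}_p)$ cannot be dropped from (d). In contrast, $\rho(p)<1$ is necessary for real parameters and for $p\ge2$.
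\end{rem}

\section{Proofs}\label{proofs}

The letters $c,C$ denote positive finite constants that may change from line to line. Let $Z_n^{(u)}$ be the copy of $Z_n$ built from the progeny of $u$. Put $\xi_u:=Z_1^{(u)}-1$, $\xi:=Z_1-1$ and
$$h(x):=1-\E\exp(-e^{-2x}|\xi|^2),\qquad v(x):=1-\E\prod_u\big(1-h(x+V(u))\big).$$
For Borel $w:\R\to[0,1]$ put $\T w(x):=1-\E\prod_i(1-w(x+V_i))$. The operator $\T$ is monotone and commutes with shifts, and \eqref{FE} says that $\T f=f$.

We have $v(x)=1-\E\exp(-e^{-2x}\sum_u|Y_u\xi_u'|^2)$, where the $\xi'_u$ are independent copies of $\xi$, independent of the BRW. Hence $h\le v$, both functions are positive, continuous and nonincreasing, and $e^{2x}h(x)$ and $e^{2x}v(x)$ are nondecreasing. By the branching property,
\begin{equation}\label{veq}
v=h+(1-h)\T v=\T v+h(1-\T v).
\end{equation}
Restricting the product defining $v$ to $|u|<n$ and using induction on $n$, we see that $v$ is the smallest $w$ satisfying $w\ge h+(1-h)\T w$. In particular,
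\begin{equation}\label{minimal}
w\ge1\wedge(h+\T w)\quad\Longrightarrow\quad v\le w .
\end{equation}
The same statements hold for the pair $h(\cdot+a)$, $v(\cdot+a)$, for any $a\in\R$.

\begin{lemma}\label{square}
{\rm(a)} For $p\in(1,2)$, the martingale $(Z_n)$ converges in $L^p$ if, and only if, $\int_\R e^{px}v(x)\dd x<\infty$. Equivalently, some $w$ with $\int_\R e^{px}w(x)\dd x<\infty$ satisfies $w\ge h+(1-h)\T w$.

{\rm(b)} If $\sup_n\E|Z_n|<\infty$, then $v(x)\le Ce^{-x}$.
\end{lemma}

\begin{proof}
Enumerate $\mathbb V$ as $u_1,u_2,\ldots$ so that ancestors come first, and set $Y_u=0$ for unborn $u$. Let $\mathcal G_k$ be generated by the reproduction of $u_1,\ldots,u_k$. Then $M_k:=1+\sum_{j\le k}Y_{u_j}\xi_{u_j}$ is a $(\mathcal G_k)$-martingale. The series $Z_n=1+\sum_{|u|<n}Y_u\xi_u$ converges absolutely in $L^1$. Therefore $M_k=\E[Z_n|\mathcal G_k]$ for large $n$, and $\E[M_k|\mathcal F_n]\to Z_n$ in $L^1$ as $k\to\infty$. Thus $\sup_k\|M_k\|_p=\sup_n\|Z_n\|_p$ for $p\ge1$.

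Put $Q:=\sum_u|Y_u\xi_u|^2$. We apply Burkholder's inequalities \cite{Bur73} to the real and imaginary parts of $(M_k)$. For $p>1$ the martingale is bounded in $L^p$ if, and only if, $\E Q^{p/2}<\infty$. If it is bounded in $L^1$, then $\PP\{Q>t^2\}\le C/t$. Since $\E Q^{p/2}$ is a constant multiple of $\int_\R e^{px}(1-\E\exp(-e^{-2x}Q))\dd x$, both claims follow from
\begin{equation}\label{decouple}
1-\E\exp(-e^{-2x}Q)\asymp v(x),\qquad x\in\R .
\end{equation}

This is a standard decoupling bound. Let $(a_j)$ be adapted and $[0,1]$-valued, and let $\bar a_j:=\E[a_j|\mathcal G_{j-1}]$. Then
$$\tfrac13\,\E\Big[1\wedge\sum_j\bar a_j\Big]\le\E\Big[1\wedge\sum_ja_j\Big]\le2\,\E\Big[1\wedge\sum_j\bar a_j\Big].$$
For the right inequality, restrict the sum to those $j$ with $\bar a_1+\dots+\bar a_j\le1$. For the left one, restrict it to those $j$ with $a_1+\dots+a_{j-1}\le1$. Both restrictions are predictable. Now take $a_j=1-\exp(-e^{-2x}|Y_{u_j}\xi_{u_j}|^2)$, so that $\bar a_j=h(x+V(u_j))$, and use $1-\prod_j(1-a_j)\asymp1\wedge\sum_ja_j$.
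\end{proof}

\begin{lemma}\label{growth}
{\rm(a)} If $v(\infty)=0$, then every limit point $s$ of $-x^{-1}\log v(x)$ as $x\to\infty$ satisfies $s\in[0,2]$ and $\rho(s)\le1$.

{\rm(b)} Let $0<s<\alpha$. There are $k,K\in\N$ and $d,c_0>0$ such that the following holds for each $j\in\N_0$. With probability at least $c_0$, at least $e^{sdj}/2$ individuals $u\in\{1,\ldots,K\}^{kj}$ satisfy $V(u)\le dj$.
\end{lemma}

\begin{proof}
Let $\mu_K(B):=\E\#\{i\le K:V_i\in B\cap[-K,K]\}$. Consider a positive nonincreasing function $w$ such that $e^{bx}w(x)$ is nondecreasing and, for some $a\ge1$,
\begin{equation}\label{ratio}
\limsup_{x\to\infty}\int\frac{w(x+t)}{w(x)}\,\mu_K({\rm d}t)\le a\qquad\text{for all }K.
\end{equation}
The function $\phi:=-\log w$ is nondecreasing and $b$-Lipschitz, so $\int_0^y(\phi(x+t)-\phi(x))\dd x=t\phi(y)+O(1)$. Average the integral in \eqref{ratio} over $x\in[0,y]$ and apply Jensen's inequality to this average. We get $\int e^{-\sigma t}\mu_K({\rm d}t)\le a$ for every limit point $\sigma$ of $\phi(y)/y$. Letting $K\to\infty$, we conclude that $\sigma\in[0,b]$ and $\rho(\sigma)\le a$.

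(a) We have $v(x)\ge\T v(x)\ge(1-v(x-K))^K\int v(x+t)\mu_K({\rm d}t)$. So the above applies with $a=1$ and $b=2$.

(b) Suppose that $\E\#\{|u|=k:V(u)\le d\}\le e^{sd}$ for all $k$ and all $d>0$. Take $b\in(s,\alpha)$ and $a>1$. The function
$$w(x):=\sum_{k\ge0}a^{-k}\,\E\sum_{|u|=k}\big(1\wedge e^{-b(x+V(u))}\big)$$
is then finite and satisfies $\E\sum_iw(x+V_i)\le aw(x)$. Hence $\min_{[0,b]}\rho\le a$ for all $a>1$, which contradicts $b<\alpha$.

So for some $k$, $d$ and $K$ the number of $u\in\{1,\ldots,K\}^k$ with $V(u)\le d$ has mean larger than $e^{sd}$. Iterating this selection gives a supercritical Galton--Watson process with bounded offspring. Its normalized size is bounded in $L^2$, and the Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{lemma}\label{exist}
If $\alpha\in(1,2]$, then \eqref{FE} is satisfied by the Laplace transform $\varphi\not\equiv1$ of a probability law on $[0,\infty)$.
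\end{lemma}

\begin{proof}
If $J<\infty$ a.s.\ and $1=\rho(\alpha)<\rho(s)$ for all $s\in[0,\alpha)$, this is Theorem 1.1 of \cite{Liu98}; see \cite[Proposition 2.1]{ABM12}.

In general, keep only the first $n$ children of each individual. The resulting functions $\rho_n$ increase to $\rho$. For large $n$ we have $\rho_n(1)>1\ge\rho_n(\alpha)$, so the least root $\alpha_n$ of $\rho_n=1$ lies in $(1,\alpha]$, and $\alpha_n\to\alpha$. The cited result provides solutions $\varphi_n$ for the truncated BRW with exponent $\alpha_n$. Put $f_n(x):=1-\varphi_n(e^{-\alpha_nx})$. Iterating the equation and using Lemma \ref{growth}(b) with $s=1$, we get for $n\ge K$
$$f_n(x)\ge c_0\big(1-\exp(-e^{dj}f_n(x+dj)/2)\big),\qquad j\in\N_0.$$
Thus $f_n(-\infty)\ge c_0$, and we may rescale $\varphi_n$ so that $f_n(0)=c_0/2$. Then $f_n(dj)\le2e^{-dj}$, whence $f_n(x)\le Ce^{-x}$ on $\R$, uniformly in $n$. Along a subsequence, $\varphi_n$ therefore converges to the Laplace transform $\varphi$ of a probability law, with $\varphi(1)=1-c_0/2$, and $f_n\to f$. Since $\rho(1)<\infty$, dominated convergence gives $\E\sum_i|f_n(x+V_i)\one_{\{i\le n\}}-f(x+V_i)|\to0$. Hence $\T f=f$.
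\end{proof}

We now introduce the killed random walk. Fix a root $s>1$ of $\rho(s)=1$ and write $\tilde k(x):=e^{sx}k(x)$ for any function $k$. Let $w:\R\to[0,1]$ be continuous and nonincreasing with $w(\infty)=0$. Define a positive linear operator by
$$\A_wk(x):=\E\sum_i\pi_i(x)k(x+V_i),\qquad \pi_i(x):=\prod_{j<i}(1-w(x+V_j)).$$
The identity $1-\prod_i(1-a_i)=\sum_ia_i\prod_{j<i}(1-a_j)$ shows that
\begin{equation}\label{secant}
\T w'\ge\A_ww'\quad\text{if }w'\le w,\qquad\qquad \T w'\le\A_ww'\quad\text{if }w'\ge w .
\end{equation}
As $x\uparrow\infty$, each $\pi_i(x)$ increases continuously to $1$. So we can couple $\Delta$ with a variable $\eta\in[-\infty,\infty)$ in such a way that
$$\PP\{\Delta\in B,\ \eta\le x\}=\E\sum_ie^{-sV_i}\pi_i(x)\one_B(V_i).$$
Under $\PP_x$, let $X_0=x$ and let $(X_n-X_{n-1},\eta_n)$, $n\in\N$, be independent copies of $(\Delta,\eta)$. Put $\zeta:=\inf\{n\ge1:\eta_n>X_{n-1}\}$. Then
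\begin{equation}\label{walk}
e^{sx}\A_w^nk(x)=\E_x[\tilde k(X_n);\zeta>n].
\end{equation}
For every $a>0$,
\begin{equation}\label{kill}
\PP\{\eta>x\}\le\E\Big[W\Big(1-\prod_j(1-w(x+V_j))\Big)\Big]\le\E(W-a)^++a\,\T w(x).
\end{equation}
Taking $a=e^{x/2}$ we obtain, for $k=1,2$,
\begin{equation}\label{etamom}
\T w(x)\le Ce^{-x}\ \text{ and }\ \E W(\log^+W)^k<\infty\quad\Longrightarrow\quad\E(\eta^+)^k<\infty .
\end{equation}

When $\E\Delta\ge0$ we use standard facts about ladder variables; see \cite[Chapters XI and XII]{Fel71}. The times $\tau_y:=\inf\{n\ge0:X_n>y\}$ are a.s.\ finite. Let $H$ be the first strict ascending ladder height and $U^+$ its renewal measure. Let $U^-$ be the renewal measure of the absolute values of the weak descending ladder heights, which may be defective. Write $U^\pm(r):=U^\pm([0,r])$. Then
$$U^\pm([x,x+r])\le U^\pm(r)\le C(1+r),\qquad U^-(2r)\le2U^-(r).$$
By duality, $U^-=\E_0\sum_{n<\tau_0}\delta_{-X_n}$. With $\delta:=s-1$, this gives $\E e^{\delta H}\le\E e^{\delta\Delta}\int e^{-\delta z}U^-({\rm d}z)<\infty$. Consequently,
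\begin{equation}\label{over}
\PP_x\{X_{\tau_y}>y+t\}\le Ce^{-\delta t},\qquad x\le y,\ t\ge0 .
\end{equation}
Splitting the path at its ascending, respectively descending, ladder epochs gives, for an interval $I$ of length $|I|$,
\begin{align}
G^y(x,I):=\E_x\sum_{n<\tau_y}\one_I(X_n)&=\int U^+\big((I-x+z)\cap[0,y-x]\big)\,U^-({\rm d}z),\qquad x\le y,\label{Gup}\\
\E_x\sum_{n\ge0}\one_I(X_n)\one_{\{\min_{j\le n}X_j>y\}}&=\int_{[0,x-y)}U^+(I-x+z)\,U^-({\rm d}z),\qquad x>y.\label{Gdown}
\end{align}
In particular,
\begin{equation}\label{Gcrude}
G^y(0,I)\le U^+(y)U^-(|I|)\le C(1+y)(1+|I|),\qquad y\ge0.
\end{equation}

\begin{lemma}\label{green}
Let $s=\alpha\in(1,2]$ and $w=f$.
\begin{itemize}
\item[\rm(a)] $g(x+t)/g(x)\to1$ as $x\to\infty$, for each $t$. The function $\Lambda$ is positive and nondecreasing, and $\Lambda'=o(\Lambda)$ at infinity. If $\E\Delta>0$, then $\Lambda(x)\sim g(x)\E\Delta$.
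\item[\rm(b)] For $b$ large enough, $\inf_{y\ge0}g(y)\PP_0\{\zeta>\tau_y,\ X_{\tau_y}\le y+b\}>0$.
\item[\rm(c)] For $b$ large enough, put $N_y(x):=\E_x\sum_{n<\zeta}\one_{(y,y+2b]}(X_n)$. Then $\sup_{y\in\R}\Lambda(y^+)N_y(x)<\infty$ for each $x$, and $\liminf_{y\to\infty}\Lambda(y)N_y(0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{secant} and \eqref{walk}, $g(X_n)\one_{\{\zeta>n\}}$ is a martingale. Before $\tau_y$ it is bounded by $g(y)$. Hence, for $x\le y$,
\begin{equation}\label{stop}
g(x)=\E_x[g(X_{\tau_y});\zeta>\tau_y],\qquad P(x,y):=\PP_x\{\zeta>\tau_y\}\le\frac{g(x)}{g(y)}.
\end{equation}
By the definition of $\zeta$, for fixed $r\ge0$ the probability $P(x,x+r)$ increases to $1$ as $x\uparrow\infty$. This proves the first claim. It follows that, for each $\beta>0$,
\begin{equation}\label{potter}
g(x+t)\le C_\beta e^{\beta t}g(x),\qquad x,t\ge0 .
\end{equation}
Dominated convergence now gives $\Lambda(x)/g(x)\to\E\Delta$. Together with \eqref{over} and \eqref{stop}, it also gives
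\begin{equation}\label{Plower}
P(x,y)\ge g(x)/g(y)-o(1)\qquad\text{as }y\to\infty,\text{ uniformly in }x\le y .
\end{equation}

Put $L(x):=\int_{-\infty}^xg(y)\dd y$. Since $g(x)\le e^{\alpha x}$ and \eqref{potter} holds, $L(x)\le Ce^{\delta x}$ on $\R$. We have
\begin{equation}\label{Lambda}
\Lambda(x)=\E L(x+\Delta)-L(x)=\int_{-\infty}^xq(y)\dd y,
\end{equation}
where $q(x):=\E g(x+\Delta)-g(x)=\E[g(x+\Delta);\eta>x]$. The function $q$ is positive because $\PP\{J\ge2\}>0$. Fix $T>0$, and choose $K$ with $g(z-T)\ge g(z)/2$ for $z\ge K$. For $t\in[0,T]$,
$$2q(x-t)\ge2\E[g(x+\Delta-T);\eta>x]\ge q(x)-g(K)\PP\{x+\Delta<K\}.$$
Thus $\Lambda(x)\ge T(q(x)-o(1))/2$. As $T$ is arbitrary and $\Lambda(x)\ge\Lambda(0)>0$ for $x\ge0$, we get $q=o(\Lambda)$.

\medskip
(b) Let $j\in\N_0$. Under $\PP_0$, the expected number of ascending ladder points in $(j,j+1]$ reached before $\zeta$ is at most $P(0,j)U^+(1)\le C/g(j)$. For $z\in[0,y]$, \eqref{potter} gives
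$$\E[g(z+H);z+H>y+b]\le Cg(z)e^{-\delta(y+b-z)/2}.$$
Summing over the possible last ladder points $z\in[0,y]$, including $z=0$, we obtain
$$\E_0[g(X_{\tau_y});\zeta>\tau_y,\ X_{\tau_y}>y+b]\le Ce^{-\delta b/2},$$
with $C$ independent of $y$ and $b$. For large $b$ this is at most $g(0)/2$. Then \eqref{stop} yields $g(y+b)\PP_0\{\zeta>\tau_y,X_{\tau_y}\le y+b\}\ge g(0)/2$, and (b) follows from \eqref{potter}.

\medskip
(c) Fix $b$ so large that (b) holds and that $U^+((z,z+b])\ge1/2$ for all $z\ge0$. This is possible by \eqref{over}. Put $I:=(y,y+2b]$ and $\varepsilon:=1/(16U^+(2b))\le1/16$. Choose $r=r(y)>0$ such that
$$g(y-r)=(1-\varepsilon)g(y).$$
By (a), $r(y)\to\infty$ as $y\to\infty$. Also, $r$ is bounded on each half-line $(-\infty,y_0]$, because $g(y-r)\le e^{-\alpha r}g(y)/f(y_0)$ there. By \eqref{Plower}, $P(y-r,y)\ge1-2\varepsilon$ for large $y$. The monotonicity of $x\mapsto P(x,x+r)$ and \eqref{stop} then give, for large $y$,
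\begin{equation}\label{forward}
P(x,x+r)\ge1-2\varepsilon\quad\text{for all }x\ge y,\qquad\qquad g(y+r)\le2g(y).
\end{equation}

\noindent{\sc Upper bound.} Let $M:=\sup_xN_y(x)=\sup_{x\in I}N_y(x)$. For $z\le y$ we have $N_y(z)\le P(z,y)M\le Mg(z)/g(y)$. Start the walk in $I$, and split the visits to $I$ at the first entrance into $(-\infty,y-r]$. By \eqref{Gdown},
$$M\le U^-(r+2b)U^+(2b)+(1-\varepsilon)M .$$
The same inequality holds when only the visits up to a fixed time are counted, and then the supremum is finite. Hence $M\le CU^-(r+2b)$ for all $y\in\R$. In particular, $M$ is bounded for $y$ in any half-line $(-\infty,y_0]$. For large $y\ge x$,
\begin{equation}\label{Nup}
N_y(x)\le Cg(x)\,U^-(r)/g(y).
\end{equation}

\noindent{\sc Lower bound.} Let $y$ be so large that $r\ge4b$ and \eqref{forward} holds. By \eqref{Gup},
$$G^{y+r}(x,I)\le U^-(r)U^+(2b)$$
for $x\in I$, and hence for all $x\le y+r$. Now let $x\in(y,y+b]$. For $z\in[0,r-2b]$ the set $(I-x+z)\cap[0,y+r-x]$ contains $(z,z+b]$. So $G^{y+r}(x,I)\ge U^-(r-2b)/2\ge U^-(r)/4$. By the strong Markov property at $\zeta$ and by \eqref{forward},
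$$N_y(x)\ge G^{y+r}(x,I)-\PP_x\{\zeta\le\tau_{y+r}\}\,U^-(r)U^+(2b)\ge U^-(r)/8 .$$
Together with (b), this gives
\begin{equation}\label{Nlow}
N_y(0)\ge c\,U^-(r)/g(y).
\end{equation}

\noindent{\sc Comparison with $\Lambda$.} In view of \eqref{Nup} and \eqref{Nlow}, it remains to show that $U^-(r)\Lambda(y)\asymp g(y)$ for large $y$. Put
$$\bar g(x):=\E L(x+H)-L(x)=\int_0^\infty\PP\{H>t\}g(x+t)\dd t .$$
By \eqref{Lambda}, $L(X_n)-\sum_{j<n}\Lambda(X_j)$ is a martingale. Stop it at $\tau_x$, noting that $L(X_{n\wedge\tau_x})\le L(X_{\tau_x})$, which is integrable. We obtain
\begin{equation}\label{WH}
\bar g(x)=\int\Lambda(x-z)\,U^-({\rm d}z)=\int_{-\infty}^xU^-(x-t)q(t)\dd t .
\end{equation}
The first formula, \eqref{potter} and \eqref{forward} give $U^-(r)\Lambda(y)\le\bar g(y+r)\le Cg(y+r)\le Cg(y)$. The second formula gives
$$U^-(2r)\Lambda(y)\ge\bar g(y)-\bar g(y-2r)\ge\int_0^r\PP\{H>t\}\big(g(y)-g(y-r)\big)\dd t\ge cg(y).$$
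This completes the proof.
\end{proof}

\begin{lemma}\label{finite}
Let $\alpha\in(1,2]$. Then $v(\infty)=0$ if, and only if, $\E\Phi(1+|Z_1|)<\infty$.
\end{lemma}

\begin{proof}
We have $h(x)\asymp\E[1\wedge e^{-2x}|\xi|^2]$. Since $\Lambda'=o(\Lambda)$,
$$\int_0^\infty e^{\alpha x}(1\wedge e^{-2x}t^2)\frac{\dd x}{\Lambda(x)}\asymp\Phi(t),\qquad t\ge1 .$$
Either $\Phi$ is regularly varying, or $\Phi\equiv\infty$ and this integral is infinite for all $t>0$. As $\xi\ne0$ with positive probability, the condition $\E\Phi(1+|Z_1|)<\infty$ is therefore equivalent to
\begin{equation}\label{test}
\int_0^\infty\frac{e^{\alpha x}h(x)}{\Lambda(x)}\dd x<\infty .
\end{equation}
We use the killed walk with $s=\alpha$ and $w=f$.

\medskip\noindent{\sc Sufficiency of \eqref{test}.} For $a\ge0$ put $h_a:=h(\cdot+a)$ and $k_a:=\sum_{n\ge0}\A_f^nh_a$. By \eqref{walk} and Lemma \ref{green}(c),
$$e^{\alpha x}k_0(x)\le\sum_{j\in\mathbb Z}e^{2\alpha b(j+1)}h(2bj)N_{2bj}(x)<\infty .$$
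So $k_a(x)\downarrow0$ as $a\to\infty$, by dominated convergence. The function $w':=1\wedge(f+k_a)$ is at least $f$. Hence \eqref{secant} gives
$$h_a+\T w'\le h_a+\A_f(f+k_a)=f+k_a .$$
By \eqref{minimal}, $v(x+a)\le f(x)+k_a(x)$. Letting $a\to\infty$ and then $x\to\infty$, we get $v(\infty)=0$.

\medskip\noindent{\sc Necessity of \eqref{test}.} Let $v(\infty)=0$. Shifting $h$ and $v$ does not affect \eqref{test}, so we may assume that $v(0)$ is as small as we wish. The function $w':=v\wedge f$ satisfies $w'\ge\T w'\ge\A_fw'$. Thus $\tilde w'(X_n)\one_{\{\zeta>n\}}$ is a nonnegative supermartingale.

Suppose that $v(y)\ge f(y)$ for some $y\ge0$. Since $e^{2x}v(x)$ and $g$ are nondecreasing, $\tilde w'\ge e^{-2b}g(y)$ on $(y,y+b]$. Optional stopping gives
$$v(0)\ge w'(0)\ge e^{-2b}g(y)\PP_0\{\zeta>\tau_y,\ X_{\tau_y}\le y+b\}.$$
By Lemma \ref{green}(b), this is impossible when $v(0)$ is small enough.

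So we may assume that $w'=v\le1/2$ on $[0,\infty)$. Then \eqref{veq} gives $w'\ge\A_fw'+\frac12h\one_{[0,\infty)}$ on $\R$. Iterating, we find that
$$2\ge\sum_{n\ge0}\A_f^n(h\one_{[0,\infty)})(0)\ge\sum_{j\ge0}e^{2\alpha bj}h(2bj+2b)N_{2bj}(0).$$
Now \eqref{test} follows from Lemma \ref{green}(c) and the monotonicity of $h$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
Clearly (i) implies (ii). Assume (ii). By Lemmas \ref{square}(b) and \ref{growth}(a), $v(\infty)=0$ and $\rho(s)\le1$ for some $s\in[1,2]$. Since the interval $\{\rho\le1\}$ does not contain $1$, we have $\alpha\in(1,2]$. This gives (iii) and, by Lemma \ref{finite}, also (iv).

Assume (iv). By Lemmas \ref{finite} and \ref{growth}(a), $v(x)\le e^{-\alpha x+o(x)}$ as $x\to\infty$. By Lemma \ref{square}(a), the martingale converges in $L^p$ for each $p\in(1,\alpha)$. Hence it converges in $L^1$ and a.s.

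It remains to deduce (ii) from (iii). Take $s\in(1,\alpha)$ and the constants of Lemma \ref{growth}(b). Choose $t$ with $\sup_n\PP\{|Z_n|>t/2\}\le c_0/8$. Let $Z_n^*$ be the difference of two independent copies of $Z_n$. Given $\mathcal F_{kj}$, the variable $Z_{kj+n}=\sum_{|u|=kj}Y_uZ_n^{(u)}$ is a sum of independent terms. Symmetrize it conditionally. For a sum of independent symmetric terms, the probability that some term exceeds $t$ in modulus is at most twice the probability that the sum does (L\'evy's inequality). Therefore
$$c_0\Big(1-\exp\big(-\tfrac12e^{sdj}\,\PP\{|Z_n^*|>te^{dj}\}\big)\Big)\le4\PP\{|Z_{kj+n}|>t/2\}\le c_0/2 .$$
So $\PP\{|Z_n^*|>te^{dj}\}\le2e^{-sdj}$ for all $n$ and $j$. As $s>1$, we get $\sup_n\E|Z_n-1|\le\sup_n\E|Z_n^*|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
If $(Z_n)$ converges in $L^p$, then Lemma \ref{square}(a) and the monotonicity of $v$ give
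\begin{equation}\label{vdecay}
v(x)\le Ce^{-px},\qquad x\in\R .
\end{equation}

(a) By \eqref{vdecay} and Lemma \ref{growth}(a), convergence in $L^p$ implies that $\rho(s)\le1$ for some $s\in[p,2]$. Since $\rho(p)>1$, this forces $p<\alpha\le2$. The rest follows from Theorem \ref{L1}.

(b) Necessity is clear. Sufficiency follows from $\E Q^{p/2}\le\E|\xi|^p\sum_{n\ge0}\rho(p)^n$.

\medskip
For (c) and (d) we use the killed walk with $s=p$. Under $\PP_0$, put
$$\nu(y):=\inf\{n\ge1:X_n+\eta_n>y\}.$$
In \eqref{walk}, integrate over $x$, take the final position as the new variable, and reverse the order of the first $n$ steps. This gives $\int e^{px}\A_w^nk(x)\dd x=\int\tilde k(y)\PP_0\{\nu(y)>n\}\dd y$ for $k\ge0$. Summing over $n$,
\begin{equation}\label{dual}
\int_\R e^{px}\sum_{n\ge0}\A_w^nk(x)\dd x=\int_\R e^{py}k(y)\,\E_0\nu(y)\dd y .
\end{equation}
Suppose that $(Z_n)$ converges in $L^p$, and take $w=v$. By \eqref{veq} and \eqref{secant}, $v\ge\sum_{n\ge0}\A_v^n(h(1-\T v))$. Since $\T v\le v$ and $v(\infty)=0$, we obtain for large $y_0$
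\begin{equation}\label{nec}
\int_{y_0}^\infty e^{py}h(y)\,\E_0\nu(y)\dd y<\infty .
\end{equation}

(d) Suppose that $(Z_n)$ converges in $L^p$. By \eqref{nec}, $\E_0\nu(y)<\infty$ for all $y$. By \eqref{vdecay} and \eqref{etamom}, $\E(\eta^+)^k<\infty$ with $k$ as in $({\rm L}_p)$.

If $\E\Delta<0$, then $X_n+\eta_n\to-\infty$ a.s. So $\PP_0\{\nu(y)=\infty\}>0$ for large $y$, a contradiction.

Let $\E\Delta=0$ and $y>0$, and put $\nu:=\nu(2y)$. Wald's identity gives $\E_0X_{\nu\wedge\tau_y}=0$. We have $X_{\nu\wedge\tau_y}>y$ on $\{\tau_y\le\nu\}$, and $X_{\nu\wedge\tau_y}>2y-\eta_\nu$ on $\{\nu<\tau_y\}$. Hence, by \eqref{Gcrude},
\begin{align*}
y\le\E_0[\eta_\nu^+;\nu<\tau_y]&\le\E\big[\eta^+G^y(0,(2y-\Delta-\eta,y])\big]\\
&\le C(1+y)\,\E[\eta^+(1+\Delta+\eta);\Delta+\eta>y].
\end{align*}
The right-hand side is $o(y)$ as $y\to\infty$, again a contradiction.

\medskip
(c) Here $0<\E\Delta<\infty$. By its definition, $\Gamma$ is finite and nonincreasing, $\Gamma\ge1$, and
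\begin{equation}\label{Gamma}
\Gamma(t)\le\Gamma(t')+\log(t'/t),\qquad t\le t' .
\end{equation}
It follows that $\Psi$ is nondecreasing and subadditive. Also, $\Psi(at)\le a(1+\log^+(1/a))\Psi(t)$ for all $a>0$. Since
$$c\,\PP\{|\xi|>e^x\}\le h(x)\le\sum_{j\ge0}e^{-2j}\PP\{|\xi|>e^{x-j-1}\}$$
and $p<2$, condition \eqref{lorentz} is equivalent to
\begin{equation}\label{lorentz2}
\int_\R e^{px}\Psi(h(x))\dd x<\infty .
\end{equation}

\noindent{\sc Necessity of \eqref{lorentz2}.} Take $w=v$, and put $r:=\Gamma(v(y))/6$ and $a:=e^{-3r}/v(y)$. The definition of $\Gamma$ gives $\E(W-a)^+\le1/(3r)$. Moreover, $a\,\T v(y-r)\le ae^{2r}v(y)=e^{-r}$. By \eqref{kill}, $\PP\{\eta>y-r\}\le2/r$. Hence
$$\PP_0\{\nu(y)\le n\}\le\PP_0\{\max_{j\le n}X_j>r\}+n\PP\{\eta>y-r\}\le n(\E\Delta^++2)/r ,$$
and so $\E_0\nu(y)\ge c\,\Gamma(v(y))$. By \eqref{Gamma}, $\Psi(h)\le h\Gamma(v)+h\log(v/h)\le h\Gamma(v)+v$. Thus \eqref{lorentz2} follows from \eqref{nec} and Lemma \ref{square}(a).

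\medskip\noindent{\sc Sufficiency of \eqref{lorentz2}.} Condition \eqref{lorentz2} implies that $h(x)\le Ce^{-px}$. Take
$$w(x):=1\wedge\sup_{y\ge x}e^{y-x}h(y).$$
This function is continuous and nonincreasing, $w(\infty)=0$, $w\ge h$, and $w(x-z)\ge1\wedge e^zw(x)$ for $z\ge0$. Since $w(x)\le\sum_{j\ge0}e^{j+1}h(x+j)$ and $p>1$, we have $\int e^{px}\Psi(w(x))\dd x<\infty$. Put $k:=\sum_{n\ge0}\A_w^nw$. By \eqref{secant}, $h+\T(1\wedge k)\le w+\A_wk=k$, so $v\le k$ by \eqref{minimal}. In view of \eqref{dual} and Lemma \ref{square}(a), it suffices to show that
\begin{equation}\label{nuup}
\E_0\nu(y)\le C\,\Gamma(w(y)),\qquad y\in\R .
\end{equation}

Put $t:=w(y)$ and $R:=2\Gamma(t)\vee R_0$, where $R_0$ is a large constant. Then $\E(W-e^{-R}/t)^+\ge1/R$. We claim that
\begin{equation}\label{killlow}
\PP\{\eta>x\}\ge1/(2R)\qquad\text{for }x:=y-4R .
\end{equation}
If $te^{3R}>1$, then $w(x+V_1)=1$ whenever $V_1\le R$. So $\PP\{\eta>x\}\ge\E[\sum_{i\ge2}e^{-pV_i};V_1\le R]$, which is bounded away from $0$ for large $R$.

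If $te^{3R}\le1$, let $B:=\{i:|V_i|\le R\}$. For $i\in B$ we have $w(x+V_i)\ge te^{3R}\ge te^Re^{-pV_i}$. Since $\sum_i\pi_i(x)w(x+V_i)\le1$, it follows that $\sum_{i\in B}e^{-pV_i}\pi_i(x)\le e^{-R}/t$. Therefore
$$\PP\{\eta>x\}\ge\E\Big(\sum_{i\in B}e^{-pV_i}-e^{-R}/t\Big)^+\ge\frac1R-\PP\{|\Delta|>R\}\ge\frac1{2R},$$
because $\E|\Delta|<\infty$ and $R_0$ is large. This proves \eqref{killlow}.

Let $n_1:=\lceil8R/\E\Delta\rceil$ and $n_2:=n_1+\lceil4R\rceil$. By the strong law of large numbers, with probability at least $3/4$ we have $X_n\ge4R$ for all $n\ge n_1$. By \eqref{killlow}, with probability at least $1-e^{-2}$ we have $\eta_n>y-4R$ for some $n\in(n_1,n_2]$. Hence $\PP_0\{\nu(y)\le n_2\}\ge1/2$.

The stopping time $\sigma:=\inf\{n\ge n_2:X_n\ge0\}$ satisfies $\E_0\sigma\le n_2+C(1+\E_0X_{n_2}^-)\le CR$. Restart the walk at $\sigma$ and repeat. Each block starts from a nonnegative position. So, given the past, it contains an index $n$ with $X_n+\eta_n>y$ with probability at least $1/2$. Therefore $\E_0\nu(y)\le2\E_0\sigma$, which proves \eqref{nuup}.
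\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Take $s=\alpha$ and $w=f$. By \eqref{potter}, $f(x)\le Ce^{-x}$. So $\E(\eta^+)^k<\infty$ by \eqref{etamom}, with $k$ as in $({\rm L}_\alpha)$.

\medskip\noindent{\sc Case $\E\Delta>0$.} Here $\sup_n(\eta_n-X_{n-1})<\infty$ a.s., so $\PP_x\{\zeta=\infty\}>0$ for some $x$. By \eqref{stop}, $g$ is bounded, and hence so is $\Lambda$.

\medskip\noindent{\sc Case $\E\Delta=0$.} For $r\ge0$, \eqref{over} gives $\E_0X^-_{n\wedge\tau_r}=\E_0X^+_{n\wedge\tau_r}\le C(1+r)$. By Doob's inequality and \eqref{Gcrude}, for $x>0$,
\begin{align*}
1-P(x,x+r)&\le\PP_0\{\min_{n\le\tau_r}X_n<-x/2\}+G^r(0,[-x/2,r])\,\PP\{\eta>x/2\}\\
&\le C(1+r)/x+C(1+r)(1+r+x)\PP\{\eta>x/2\}.
\end{align*}
For $r=\beta x$, with $\beta>0$ small and $x$ large, this is at most $1/2$. By \eqref{stop}, it follows that $g(2x)\le Cg(x)$ for $x\ge0$. Consequently, for $x\ge0$,
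$$q(x)\le g(2x)\PP\{\eta>x\}+\E[g(2\Delta);\Delta>x]\le Cg(x)\PP\{\eta>x\}+Ce^{-\delta x/2}.$$
By \eqref{WH} and the bound $\Lambda(z)\le Ce^{\delta z}$, we have $g(x)\E H\le\bar g(x)\le C(1+x)\Lambda(x)$ for $x\ge0$. Since $\Lambda'=q$ and $\int_0^\infty(1+x)\PP\{\eta>x\}\dd x<\infty$, Gronwall's lemma shows that $\Lambda$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
By Proposition \ref{bounded}, $\Phi(t)\asymp t^\alpha$ if $\alpha\in(1,2)$, and $\Phi\equiv\infty$ if $\alpha=2$. By Theorems \ref{L1} and \ref{Lp}, it only remains to rewrite \eqref{lorentz}, where necessarily $p=\alpha$.

Under $({\rm L}_p)$ we have $\E(W-a)^+\le C/\log a$ for $a>1$. With \eqref{Gamma}, this gives $\Gamma(t)\asymp1+\log(1/t)$ on $(0,1]$. Put $F(t):=\PP\{|Z_1|>t\}$. If \eqref{lorentz} holds, then $F(t)\le Ct^{-p}$, so $\Gamma(F(t))\ge c\log t$ whenever $F(t)>0$. Hence $\E|Z_1|^p\log^+|Z_1|<\infty$. The converse follows from $\Psi(F(t))\le\Psi(t^{-2p})+F(t)\Gamma(t^{-2p})$.
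\end{proof}

\noindent{\sc Example for Remark \ref{endpoint}.} Let $\lambda=\log2+{\rm i}\pi$, so that $e^{-\lambda j}=(-1/2)^j$ for integer $j$. The ancestor has one child at $-2$ with probability $1/10$, sixteen children at $4$ with probability $3/5$, and neither otherwise. In addition it has $N$ children at $0$ and $2N$ children at $1$, where $(1+2^{-1/2})\E N=1/20$ and $\PP\{N>x\}\asymp1/(x\log^{3/2}x)$ as $x\to\infty$. The additional children cancel in $Z_1$. Thus $m(\lambda)=1$, $Z_1\in\{0,1,4\}$, and
$$\rho(s)=\tfrac1{10}4^s+\tfrac35\,16^{1-s}+(1+2^{1-s})\E N .$$
For $p=3/2$ we have $\rho(p)=1$ and $\rho'(p)>0$.

Let $M\ge6$. Put $w(x):=e^{-px}(1+x/M)^{-2}$ for $x\ge0$, and $w(x):=1$ for $x<0$. For $x\ge0$ let $\Sigma:=\sum_iw(x+V_i)$. Since $|V_i|\le3$ and $\rho(p)=1$, we have $\E\Sigma\le w(x)(1+C/(M+x))$. Since $\Sigma\ge Nw(x)$ and $1/w(x)\le e^{2x}$, we also have
$$\E(\Sigma-1)^+\ge w(x)\E(N-e^{2x})^+\ge cw(x)/\sqrt{1+x}.$$
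The constants do not depend on $M$. Now $\T w(x)\le\E\Sigma-\E(\Sigma-1)^+$ and $M+x\ge\sqrt{M(1+x)}$. So for large $M$ we have $w(x)-\T w(x)\ge cw(x)/(2\sqrt{1+x})$ on $[0,\infty)$. As $h(x)\le9e^{-2x}$, this exceeds $h(x+a)$ on $[0,\infty)$ when $a$ is large. By \eqref{minimal}, $v(\cdot+a)\le w$. By Lemma \ref{square}(a), the martingale converges in $L^{3/2}$.

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi, Boundedness of discounted tree sums. arXiv:2409.01048.

\bibitem{ABM12} G. Alsmeyer, J. D. Biggins and M. Meiners, The functional equation of the smoothing transform. \emph{Ann. Probab.} \textbf{40} (2012), 2069--2105.

\bibitem{AI09} G. Alsmeyer and A. Iksanov, A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. \emph{Electron. J. Probab.} \textbf{14} (2009), 289--313.

\bibitem{AM12} G. Alsmeyer and M. Meiners, Fixed points of inhomogeneous smoothing transforms. \emph{J. Difference Equ. Appl.} \textbf{18} (2012), 1287--1304.

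\bibitem{Big77} J. D. Biggins, Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} \textbf{14} (1977), 25--37.

\bibitem{Big92} J. D. Biggins, Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} \textbf{20} (1992), 137--151.

\bibitem{Big98} J. D. Biggins, Lindley-type equations in the branching random walk. \emph{Stochastic Process. Appl.} \textbf{75} (1998), 105--133.

\bibitem{BK97} J. D. Biggins and A. E. Kyprianou, Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} \textbf{25} (1997), 337--360.

\bibitem{BK14} D. Buraczewski and K. Kolesko, Linear stochastic equations in the critical case. \emph{J. Difference Equ. Appl.} \textbf{20} (2014), 188--209.

\bibitem{Bur73} D. L. Burkholder, Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1} (1973), 19--42.

\bibitem{DL83} R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{64} (1983), 275--301.

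\bibitem{Fel71} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition. Wiley, 1971.

\bibitem{ILL} A. Iksanov, X. Liang and Q. Liu, On $L^p$-convergence of the Biggins martingale with complex parameter. arXiv:1903.00524 (2019).

\bibitem{KM17} K. Kolesko and M. Meiners, Convergence of complex martingales in the branching random walk: the boundary. \emph{Electron. Commun. Probab.} \textbf{22} (2017), no. 18, 1--14.

\bibitem{Liu98} Q. Liu, Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. in Appl. Probab.} \textbf{30} (1998), 85--112.

\bibitem{Liu00} Q. Liu, On generalized multiplicative cascades. \emph{Stochastic Process. Appl.} \textbf{86} (2000), 263--286.

\bibitem{Lyo97} R. Lyons, A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. \textbf{84}, Springer, 1997, 217--221.

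\bibitem{SB26} A. Skiredj and I. Berrada, Persistent occupation and critical marked sums on branching random walks. arXiv:2610.33897.

\bibitem{Zha26} Z. Zhang, Boundedness of discounted branching random walks via generic chaining. arXiv:2602.18919.

\end{thebibliography}

\end{document}
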